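\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\argmin}{\mathop{\rm arg\,min}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\rank}{{\rm rank}}
\newcommand{\diag}{{\rm diag}}
\newcommand{\tr}{{\rm tr}}

\begin{document}

\title{The Optimal Trade-off between Restricted Isometry and Restricted Orthogonality in Sparse and Low-rank Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper determines how the restricted isometry constant $\delta_{tk}$ of an arbitrary order can be traded against the restricted orthogonality constant $\theta_{k,k}$. For $t\ge1$ it is shown that $\ell_1$ minimization recovers every $k$-sparse signal whenever
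\[
\delta_{tk}^2<(1-\bar\theta)^2+(t-1)\bar\theta^2,\qquad \bar\theta=\min\{\theta_{k,k},1/t\}.
\]
The two sharp conditions of Cai and Zhang, $\delta_k+\theta_{k,k}<1$ and $\delta_{tk}<\sqrt{(t-1)/t}$, are the extreme cases $t=1$ and $\bar\theta=1/t$. The corresponding curve for $0<t<1$ is also found in closed form. Together with the known threshold for $\delta_{tk}$ alone, these curves bound the entire set of pairs $(\delta_{tk},\theta_{k,k})$ that guarantee recovery. The description is exact for every $k\ge2$ when $t\ge2$, and exact in the limit $k\to\infty$ for every $t$. As an application, $\theta_{k,k}<2/(3\sqrt3)$ suffices for matrices with unit-norm columns, and no larger constant works for all $k$. The new conditions also give stable recovery under noise, and both the guarantees and their sharpness extend to nuclear norm minimization.
\end{abstract}

\section{Introduction}

Compressed sensing and affine rank minimization ask for the reconstruction of a structured object from far fewer linear measurements than its dimension. In the first problem the data are
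\begin{equation}\label{eq:model1}
y=A\beta+z,
\end{equation}
with a known matrix $A\in\RR^{n\times p}$, a sparse or nearly sparse signal $\beta$, and noise $z$. In the second they are
\begin{equation}\label{eq:model2}
y=\cM(X)+z,
\end{equation}
with a known linear map $\cM:\RR^{n_1\times n_2}\to\RR^n$ and a matrix $X$ of low or nearly low rank. The standard estimators \cite{CT05,RFP} are
\begin{align}
\hat\beta&\in\argmin_{\beta}\{\|\beta\|_1:\ A\beta-y\in\cB\},\label{eq:P1}\\
X_*&\in\argmin_{X}\{\|X\|_*:\ \cM(X)-y\in\cB\},\label{eq:P2}
\end{align}
where $\|\cdot\|_*$ is the nuclear norm and the set $\cB$ reflects the noise. We use the same letter $k$ for sparsity and for rank, with $k\le p$ and $k\le\min\{n_1,n_2\}$. We say that \emph{exact recovery holds} if, for $z=0$ and $\cB=\{0\}$, every $k$-sparse $\beta$ is the unique solution of \eqref{eq:P1}, or every $X$ of rank at most $k$ is the unique solution of \eqref{eq:P2}. Guarantees are usually phrased through two constants that go back to Cand\`es and Tao \cite{CT05}. Their matrix versions are taken from \cite{RFP,CZ}.

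\begin{definition}
The restricted isometry constant (RIC) $\delta_s^A$ is the least $\delta\ge0$ such that $\big|\|A\beta\|_2^2-\|\beta\|_2^2\big|\le\delta\|\beta\|_2^2$ whenever $\beta$ is $s$-sparse, that is, has at most $s$ nonzero entries. The restricted orthogonality constant (ROC) $\theta^A_{a,b}$ is the least $\theta\ge0$ such that $|\langle A\beta,A\beta'\rangle|\le\theta\|\beta\|_2\|\beta'\|_2$ whenever $\beta$ is $a$-sparse, $\beta'$ is $b$-sparse, and their supports are disjoint.

The constants $\delta_s^\cM$ and $\theta_{a,b}^\cM$ are obtained on replacing sparsity by rank, the $\ell_2$ norm by the Frobenius norm, and disjointness of supports by the relations $X^TY=0$, $XY^T=0$. Superscripts are dropped when a statement applies to both problems.
\end{definition}

A sequence of conditions for exact recovery, among them $\delta_{2k}+\theta_{k,2k}<1$ \cite{CT07}, $\delta_{1.5k}+\theta_{k,1.5k}<1$ \cite{CXZ} and $\delta_{1.25k}+\theta_{k,1.25k}<1$ \cite{CWX}, led to the theorem of Cai and Zhang \cite{CZ} that
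\begin{equation}\label{eq:CZ}
\delta_k+\theta_{k,k}<1
\end{equation}
is sufficient, and that the constant $1$ cannot be raised. They proved the same for the family
\begin{equation}\label{eq:CZgen}
\delta_a+C_{a,b,k}\theta_{a,b}<1,\qquad C_{a,b,k}=\max\Big\{\frac{2k-a}{\sqrt{ab}},\sqrt{\frac{2k-a}{a}}\Big\},\quad 1\le a\le k.
\end{equation}
A weighted version is given in \cite{ChenLi}. For the RIC alone the optimal bound is known at every order. If $s=tk\ge2$ is an integer, exact recovery holds under
\begin{equation}\label{eq:RIC}
\delta_{s}<\delta_*(t),\qquad
\delta_*(t)=\begin{cases}t/(4-t),&0<t<4/3,\\ \sqrt{(t-1)/t},&t\ge4/3.\end{cases}
\end{equation}
This is due to Cai and Zhang \cite{CZ13,CZ14} for $t=1$ and $t\ge4/3$, and was completed by Zhang and Li \cite{ZL} for $t<4/3$. Counterexamples are given in \cite{DG,CZ14}, and the same threshold has recently been shown to govern the Lasso \cite{RYZ}.

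These results do not say how small $\theta_{k,k}$ has to be once $\delta_s$ exceeds $\delta_*(t)$, except when $s=k$. We answer this question for all orders. For $s=tk\ge k$ we show that
\begin{equation}\label{eq:new}
\delta_s<\Phi_t(\theta_{k,k}),\qquad\text{where}\quad \Phi_t(\theta)=\sqrt{(1-\bar\theta)^2+(t-1)\bar\theta^2},\quad\bar\theta=\min\{\theta,1/t\},
\end{equation}
ensures exact and stable recovery. This contains \eqref{eq:CZ} and the branch $t\ge4/3$ of \eqref{eq:RIC}. It also covers matrices that satisfy no instance of \eqref{eq:CZgen} or \eqref{eq:RIC}, even after rescaling. A different curve appears for $s<k$. We then construct counterexamples along the whole of both curves above $\delta_*(t)$. They match the sufficient condition exactly when $s\ge2k\ge4$, and up to terms that vanish as $k\to\infty$ otherwise.

Section \ref{sec:main} states the results and extends them to other orders of the ROC. Section \ref{sec:rel} compares them with earlier conditions, and Section \ref{sec:app} applies them to matrices with normalized columns. All proofs are in Section \ref{sec:proofs}.

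\section{New RIP Conditions}\label{sec:main}

We write $v_{\max(k)}$ for the vector that retains the $k$ entries of $v$ of largest magnitude and is zero elsewhere, and $v_{-\max(k)}=v-v_{\max(k)}$. For matrices the same notation refers to the singular values. The spectral norm is $\|\cdot\|$, and $\cM^*$ is the adjoint of $\cM$. Throughout, $s$ and $k$ are positive integers and $t=s/k$.

We first define the critical value $\theta_*(t,\delta)$ of the ROC for $\delta_*(t)\le\delta<1$. When $t\ge1$, set
\begin{equation}\label{eq:thetaH}
\theta_*(t,\delta)=\frac{1-\sqrt{1-t(1-\delta^2)}}{t}.
\end{equation}
On $[0,1/t]$ the function $\Phi_t(\theta)^2=1-2\theta+t\theta^2$ decreases strictly from $1$ to $(t-1)/t$. Also $\delta_*(t)^2\ge(t-1)/t$, because $t^3-(t-1)(4-t)^2=(3t-4)^2$. So $\theta_*$ is well defined, and in this range of $\delta$ the inequalities $\delta<\Phi_t(\theta)$ and $\theta<\theta_*(t,\delta)$ are equivalent.

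When $0<t<1$ we need the increasing convex function
\[
K(\gamma)=\max_{0\le q\le1}2(q+\gamma)\sqrt{1-q^2},\qquad 0\le\gamma\le1.
\]
The maximum is attained at the positive root of $2q^2+\gamma q=1$. In particular $K(0)=1$ and $K(1)=3\sqrt3/2$. Put
\[
q_0=\frac{\sqrt{(1-t)^2+8}-(1-t)}4,\qquad q_1=\frac{t(1+\delta)}{2\delta}-1,
\]
and
\begin{equation}\label{eq:thetaL}
\theta_*(t,\delta)=\begin{cases}
1-(2-t)\delta/t,& q_1\ge1/\sqrt2,\\[2pt]
\delta\big/\big(t\sqrt{1-q_1^2}\,\big),& q_0\le q_1\le1/\sqrt2,\\[2pt]
(1-\delta)/K(1-t),& q_1\le q_0.
\end{cases}
\end{equation}
Our two conditions on a pair of nonnegative numbers $(\delta,\theta)$ are
\begin{align}
&s\ge k\quad\text{and}\quad\delta<\Phi_t(\theta);\tag{H}\label{H}\\
&2\le s<k,\quad\delta_*(t)\le\delta<1\quad\text{and}\quad\theta<\sqrt{1-k^{-2}}\;\theta_*(t,\delta).\tag{L}\label{L}
\end{align}

\begin{Theorem}\label{th:main}
Suppose that $\delta_s\le\delta$ and $\theta_{k,k}\le\theta$, where $(\delta,\theta)$ satisfies \eqref{H} or \eqref{L}. Then exact recovery holds, both for $k$-sparse signals by \eqref{eq:P1} and for matrices of rank at most $k$ by \eqref{eq:P2}.
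\end{Theorem}

In the noisy case we allow arbitrary $\beta$ and $X$. The error is controlled by the margin
\[
\kappa=\Phi_t(\theta)\big(\Phi_t(\theta)-\delta\big)\ \text{ under \eqref{H}},\qquad
\kappa=\theta_*(t,\delta)-\frac{\theta}{\sqrt{1-k^{-2}}}\ \text{ under \eqref{L}}.
\]

\begin{Theorem}\label{th:l2}
Under the assumptions of Theorem \ref{th:main}, let $\|z\|_2\le\epsilon\le\eta$ and $\cB=\{w:\|w\|_2\le\eta\}$. Then
\[
\|\hat\beta-\beta\|_2\le\frac{\sqrt{2(1+\delta)\max\{1,1/t\}}}{\kappa}(\epsilon+\eta)+\frac{4\|\beta_{-\max(k)}\|_1}{\kappa\sqrt k}.
\]
In the model \eqref{eq:model2}, the same bound holds for $\|X_*-X\|_F$, with $\|X_{-\max(k)}\|_*$ in the last term.
\end{Theorem}

The next theorem treats the constraint of the Dantzig selector \cite{CT07}.

\begin{Theorem}\label{th:DS}
Under the assumptions of Theorem \ref{th:main}, let $\|A^Tz\|_\infty\le\epsilon\le\eta$ and $\cB=\{w:\|A^Tw\|_\infty\le\eta\}$. Then
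\[
\|\hat\beta-\beta\|_2\le\frac{\sqrt{2\max\{s,k\}}}{\kappa}(\epsilon+\eta)+\frac{4\|\beta_{-\max(k)}\|_1}{\kappa\sqrt k}.
\]
In the model \eqref{eq:model2} with $\|\cM^*(z)\|\le\epsilon\le\eta$ and $\cB=\{w:\|\cM^*(w)\|\le\eta\}$, the same bound holds for $\|X_*-X\|_F$, with $\|X_{-\max(k)}\|_*$ in the last term.
\end{Theorem}

We now show that no part of the curve $\theta_*$ can be raised.

\begin{Theorem}\label{th:sharp}
Let $s,k\ge1$ and $\delta_*(t)\le\delta<1$. There are a matrix $A$ and a linear map $\cM$ for which exact recovery fails, although
\[
\delta_s\le\delta+\frac2k\qquad\text{and}\qquad\theta_{k,k}\le\theta_*(t,\delta).
\]
If $s\ge2k\ge4$, the term $2/k$ can be omitted.
\end{Theorem}

\begin{remark}
Let $s\ge2k\ge4$ and $\delta<1$. By Theorems \ref{th:main} and \ref{th:sharp}, the bounds $\delta_s\le\delta$ and $\theta_{k,k}\le\theta$ guarantee exact recovery \emph{if and only if} $\delta<\Phi_t(\theta)$.

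Now fix any rational $t>0$ and any $\delta<1$, and let $k$ be large with $tk$ an integer. The two bounds guarantee exact recovery if $\delta<\delta_*(t)$, by \eqref{eq:RIC}, or if $\delta\ge\delta_*(t)$ and $\theta<\theta_*(t,\delta)$. Since $\theta_*$ is continuous in $\delta$, they do not guarantee it if $\delta>\delta_*(t)$ and $\theta>\theta_*(t,\delta)$.
\end{remark}

\begin{remark}
Theorem \ref{th:sharp} concerns the programs \eqref{eq:P1} and \eqref{eq:P2}. The counterexample in \cite{CZ} defeats every method, but this cannot be expected at all orders, because $\delta_{2k}<1$ already makes $k$-sparse signals identifiable.
\end{remark}

\subsection*{Extensions to Other Orders of the ROC}

When $s\ge k$, the same curve is optimal for every ROC whose two orders are at most $k$. This includes the coherence $\theta_{1,1}$.

\begin{Theorem}\label{th:ab}
Let $a,b\le k\le s$. Theorems \ref{th:main}--\ref{th:sharp} remain true with $\theta_{k,k}$ replaced by $k\theta_{a,b}/\sqrt{ab}$.
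\end{Theorem}

When $s<k$, the order of the RIC in \eqref{eq:CZgen} can be separated from the orders of the ROC.

\begin{Theorem}\label{th:gen}
Let $s,a,j,l$ be positive integers with $s<k$, $a+j\le k$ and $l\le k$. Exact recovery holds in both problems if
\[
\delta_s+\sqrt{\frac{(k-s)^2}{aj}+\frac{k^2}{al}}\;\theta_{a,j+l}<1.
\]
\end{Theorem}

The choice $s=a$, $j=k-a$, $l=k$ gives \eqref{eq:CZgen} with $b=2k-a$, which is the weakest member of that family for a given $a$ \cite{CZ}. We do not claim that Theorem \ref{th:gen} is sharp for all indices. Nor do we determine the optimal trade-off for ROCs with an order above $k$.

\section{Relationship to Earlier Conditions}\label{sec:rel}

Since $\Phi_1(\theta)=1-\theta$ for $\theta\le1$, condition \eqref{eq:new} with $t=1$ is \eqref{eq:CZ}. For $t>1$ and $0<\theta<1/t$,
\[
\Phi_t(\theta)>\max\Big\{1-\theta,\ \sqrt{(t-1)/t}\Big\},
\]
and $\Phi_t(\theta)=\sqrt{(t-1)/t}$ for $\theta\ge1/t$. So the bound of \cite{CZ14} can be improved as soon as $\theta_{k,k}<1/t$. For example, if $\delta_{2k}=1/\sqrt2$, then \eqref{eq:RIC} with $t=2$ does not apply, and \eqref{eq:CZ} with $\delta_k\le\delta_{2k}$ asks for $\theta_{k,k}<1-1/\sqrt2\approx0.293$. The optimal requirement is $\theta_{k,k}<1/2$.

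For $t<1$, the first piece of \eqref{eq:thetaL} is what \eqref{eq:CZ} gives when combined with a comparison $\delta_k\le(2/t-1)\delta_s$ of the kind proved in \cite{CZ13}. What is new there is its optimality. The last piece corresponds to $\delta_s+K(1-t)\theta_{k,k}<1$, whereas \eqref{eq:CZgen} with $a=s$, $b=k$ and $\theta_{s,k}\le\theta_{k,k}$ has the coefficient $(2-t)/\sqrt t$. At $t=1/2$ the two coefficients are about $1.76$ and $2.12$.

The gain cannot be obtained from the earlier conditions by changing their orders or by rescaling the matrix.

\begin{Proposition}\label{pr:sep}
For every $k$ there is a matrix $A$ with nontrivial null space that satisfies \eqref{eq:new} with $s=2k$, while no multiple of $A$ satisfies \eqref{eq:CZgen} for any $a,b$ or \eqref{eq:RIC} for any $s$.
\end{Proposition}

The counterexamples in \cite{DG,CZ14,RYZ} show that $\sqrt{(t-1)/t}$ is sharp as $k\to\infty$. For $t\ge2$ our construction attains this value at every sparsity level.

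\begin{Proposition}\label{pr:exact}
For all $k\ge1$ and $s\ge2k$, exact recovery fails for some $A$ and some $\cM$ with $\delta_s=\sqrt{(t-1)/t}$. In particular, there is no $k$ for which $\delta_{2k}\le1/\sqrt2$ is sufficient.
\end{Proposition}

\section{Applications}\label{sec:app}

Sensing matrices are often designed with unit-norm columns, so that $\delta_1=0$. In deterministic constructions such as \cite{BDFKK} the quantity that is estimated is restricted orthogonality, and the RIC is deduced from it. Bandeira, Fickus, Mixon and Wong \cite{BFMW} proved $\delta_{2k}\le2\theta_{k,k}+\delta_1$ for this purpose. With \eqref{eq:RIC}, this gives exact recovery for unit-norm columns when $\theta_{k,k}<1/(2\sqrt2)\approx0.354$. The best constant turns out to be $2/(3\sqrt3)\approx0.385$.

\begin{Theorem}\label{th:unit}
For every $k$, exact recovery holds in both problems if
\[
\delta_1+\frac{3\sqrt3}{2}\,\theta_{k,k}<1.
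\]
Conversely, let $k\ge2$ and $\theta>\frac{2}{3\sqrt3}\cdot\frac{3k}{3k-2}$. Then exact recovery fails for some matrix $A$ with unit-norm columns and $\theta^A_{k,k}\le\theta$.
\end{Theorem}

\section{Proofs}\label{sec:proofs}

We begin by reducing both problems to a statement about one vector $h$. In the signal case let $h=\hat\beta-\beta$ and $e=2\|\beta_{-\max(k)}\|_1/\sqrt k$. Since $\beta$ is feasible, $\|\beta+h\|_1\le\|\beta\|_1$. The triangle inequality then gives the standard estimate
\begin{equation}\label{eq:cone}
\|h_{-\max(k)}\|_1\le\|h_{\max(k)}\|_1+\sqrt k\,e.
\end{equation}
In the settings of Theorems \ref{th:l2} and \ref{th:DS} we have, respectively,
\begin{equation}\label{eq:noise}
\|Ah\|_2\le\epsilon+\eta\qquad\text{or}\qquad\|A^TAh\|_\infty\le\epsilon+\eta.
\end{equation}

In the matrix case we follow \cite{OMFH}. Take a singular value decomposition $X_*-X=\sum_ih_iu_iv_i^T$ with $h_1\ge h_2\ge\cdots$, and define $A$ by $Aw=\cM(\sum_iw_iu_iv_i^T)$. Each RIC and ROC of $A$ is at most the corresponding constant of $\cM$. Also $\|h\|_2=\|X_*-X\|_F$, and \eqref{eq:noise} holds. If $\sigma_i(X)$ are the singular values of $X$ in decreasing order, Mirsky's inequality \cite{Mirsky} gives $\sum_i|\sigma_i(X)-h_i|\le\|X_*\|_*\le\|X\|_*$. This implies \eqref{eq:cone} with $e=2\|X_{-\max(k)}\|_*/\sqrt k$.

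It therefore suffices to bound $\|h\|_2$ using \eqref{eq:cone} and \eqref{eq:noise}. For exact recovery we have $e=0$ and $Ah=0$, and must show that $h=0$. Assume from now on that $h\ne0$ and, after reordering, that $|h_1|\ge|h_2|\ge\cdots$. With $R_0=\|h_{\max(k)}\|_2>0$,
\begin{equation}\label{eq:tail}
\|h_{-\max(k)}\|_1\le\sqrt k\,(R_0+e),\qquad\|h_{-\max(k)}\|_\infty\le R_0/\sqrt k.
\end{equation}
We use the sparse representation of a polytope of Cai and Zhang \cite[Lemma 1.1]{CZ14}, found also by Xu and Xu \cite{XX}, in probabilistic language.

\begin{Lemma}\label{lm:poly}
Let $l$ be a positive integer, $\|v\|_\infty\le\lambda$ and $\|v\|_1\le l\lambda$. There is a random $l$-sparse vector $u$, taking finitely many values, with $\E u=v$, $\supp(u)\subseteq\supp(v)$ and $\|u\|_\infty\le\lambda$. In particular $\|u\|_2\le\sqrt l\,\lambda$.
\end{Lemma}

The key fact for high orders is that $\theta_{k,k}$ controls the interaction between the head and the tail of $h$ with no loss, even when the head has more than $k$ entries.

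\begin{Lemma}\label{lm:head}
Let $\ell\ge k$, $x=h_{\max(\ell)}$ and $v=h-x$. Then
\[
|\langle Ax,Av\rangle|\le\theta_{k,k}\,(\|x\|_2+e/2)^2.
\]
\end{Lemma}

\noindent\textbf{Proof of Lemma \ref{lm:head}.}
Put $\rho=k^{-1/2}\sum_{k<i\le\ell}|h_i|$ and $\nu=\sqrt k\,\|v\|_\infty$. By \eqref{eq:tail}, $\nu\le R_0$ and $\|v\|_1\le\sqrt k(R_0+e-\rho)$. Lemma \ref{lm:poly} gives a random $k$-sparse $u$, supported in $\supp(v)$, with $\E u=v$ and
\[
\|u\|_2\le\max\{\nu,\ R_0+e-\rho\}.
\]
Let $w$ agree with $A^TAu$ on the first $\ell$ coordinates and vanish elsewhere. From $\|w_{\max(k)}\|_2^2=\langle Aw_{\max(k)},Au\rangle$ we get $\|w_{\max(k)}\|_2\le\theta_{k,k}\|u\|_2$. All other entries of $w$ are at most $\|w_{\max(k)}\|_2/\sqrt k$ in magnitude. By the rearrangement and Cauchy--Schwarz inequalities,
\[
|\langle Ax,Au\rangle|=|\langle x,w\rangle|\le(R_0+\rho)\|w_{\max(k)}\|_2\le\theta_{k,k}(R_0+\rho)\max\{\nu,\ R_0+e-\rho\}.
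\]
Since $|h_i|\ge\|v\|_\infty$ for $i\le\ell$, we have $(R_0+\rho)\nu\le R_0^2+\sum_{k<i\le\ell}h_i^2=\|x\|_2^2$. Also $(R_0+\rho)(R_0+e-\rho)\le(R_0+e/2)^2$, and $R_0\le\|x\|_2$. Taking expectations completes the proof. \quad$\square$

\medskip
For low orders we split the head at random. Averaging over subsets of a support is also used in \cite{CZ,BFMW,ZL}. Here one part of the head is tested against another part and a sample of the tail at the same time. Let $k\ge2$, $x=h_{\max(k)}$, $v=h-x$ and $G=A^TA$, and define
\begin{equation}\label{eq:muBm}
\mu=\frac{\|Ax\|_2^2}{R_0^2},\qquad
B=-\frac{k}{(k-1)R_0^2}\sum_{i\ne i'}G_{ii'}x_ix_{i'},\qquad
m=-\frac{\langle Ax,Av\rangle}{R_0(R_0+e)}.
\end{equation}
Then
\begin{equation}\label{eq:mum}
(\mu-m)R_0^2=\langle Ax,Ah\rangle+mR_0e.
\end{equation}

\begin{Lemma}\label{lm:split}
The quantities \eqref{eq:muBm} have the following properties.
\begin{enumerate}
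\item[(a)] $\mu+(1-s/k)B\ge1-\delta_s$ for $1\le s\le k$, and $\mu+B\le1+\delta_2$.
\item[(b)] $ajB^2+alm^2\le k^2\theta_{a,j+l}^2$ for all integers $a\ge1$, $j\ge0$ and $1\le l\le k$ with $a+j\le k$.
\item[(c)] $|m|\le\theta_{k,k}$, and $m+\gamma B\le K(\gamma)\theta_{k,k}/\sqrt{1-k^{-2}}$ for $0\le\gamma\le1$.
\end{enumerate}
\end{Lemma}

\noindent\textbf{Proof of Lemma \ref{lm:split}.}
Write $x_S$ for $x$ with the entries outside $S$ set to zero.

(a) By definition, $\sum_iG_{ii}x_i^2=(\mu+\frac{k-1}kB)R_0^2$. If $S$ is a uniformly random $s$-subset of $\{1,\dots,k\}$, then $\E\|x_S\|_2^2=\frac skR_0^2$ and
\[
\E\|Ax_S\|_2^2=\frac sk\Big(\mu+\frac{k-1}kB\Big)R_0^2-\frac{s(s-1)}{k^2}BR_0^2=\frac sk\Big(\mu+\frac{k-s}kB\Big)R_0^2.
\]
This gives the first inequality. For the second, let $w=x_{\{i\}}-x_{\{i'\}}$ with a uniformly random pair of distinct indices $i,i'\le k$. Then $\E\|w\|_2^2=\frac2kR_0^2$ and $\E\|Aw\|_2^2=\frac2k(\mu+B)R_0^2$.

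(b) By \eqref{eq:tail}, Lemma \ref{lm:poly} applies to $R_0v/(R_0+e)$ with $\lambda=\sqrt kR_0/l$. It gives an $l$-sparse $u$ with this mean and with $\|u\|_2^2\le kR_0^2/l$. Independently, let $(S,S')$ be a uniformly random pair of disjoint subsets of $\{1,\dots,k\}$ of sizes $a$ and $j$. Put
\[
w=Bx_{S'}+\frac lk\,mu,\qquad F=\frac{ajB^2+alm^2}{k^2}.
\]
The vector $w$ is $(j+l)$-sparse and vanishes on $S$. Moreover,
\[
-\E\langle Ax_S,Aw\rangle=FR_0^2,\qquad\E\|x_S\|_2^2=\frac akR_0^2,\qquad\E\|w\|_2^2\le\frac{jB^2+lm^2}{k}R_0^2.
\]
The definition of the ROC and the Cauchy--Schwarz inequality give $F\le\theta_{a,j+l}\sqrt F$, which proves (b).

(c) Let $f(\sigma)=\sigma(1-\sigma)B^2+\sigma^2m^2$. Part (b) with $j=k-a$ and $l=a$ shows that $f(a/k)\le\theta_{k,k}^2$ for $1\le a\le k$. The case $a=k$ gives $|m|\le\theta_{k,k}$, which also settles $\gamma=0$. We claim that
\begin{equation}\label{eq:f}
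f(\sigma)\le\theta_{k,k}^2/(1-k^{-2}),\qquad0\le\sigma\le1.
\end{equation}
This is clear if $f$ attains its maximum at an endpoint. Otherwise $B^2>m^2$, the maximum is at $\sigma_0=B^2/(2(B^2-m^2))\in[1/2,1)$, and $f(\sigma)=f(\sigma_0)\big(1-(1-\sigma/\sigma_0)^2\big)$. A point $\sigma=a/k$ nearest to $\sigma_0$ has $|1-\sigma/\sigma_0|\le1/k$, and \eqref{eq:f} follows.

For $\gamma>0$, let $q\in[1/2,1/\sqrt2)$ solve $2q^2+\gamma q=1$, and take $\sigma=1/(2(1-q^2))\in(0,1)$. Then
\[
\frac1{\sigma^2}+\frac{\gamma^2}{\sigma(1-\sigma)}=\frac{4(1-q^2)^3}{q^2}=K(\gamma)^2.
\]
Hence $m+\gamma B\le K(\gamma)\sqrt{f(\sigma)}$ by the Cauchy--Schwarz inequality, and \eqref{eq:f} finishes the proof. \quad$\square$

\medskip
We also need a compact form of \eqref{eq:thetaL}. For $t<1$ and $\delta_*(t)\le\delta<1$, set
\begin{equation}\label{eq:q}
q=\max\{q_0,q_1\},\qquad\gamma=\max\Big\{0,\frac1q-2q\Big\},\qquad
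g(q)=\begin{cases}q,&q\ge1/\sqrt2,\\ 1\big/\big(2\sqrt{1-q^2}\,\big),&q\le1/\sqrt2.\end{cases}
\end{equation}
The number $q_0\in(1/2,1/\sqrt2)$ solves $2q^2+(1-t)q=1$, and $q_1\le1$ because $\delta\ge t/(4-t)$. So $1/2<q\le1$ and $0\le\gamma\le1-t$. In both ranges of $q$ we have $K(\gamma)g(q)=q+\gamma$. It follows that
\begin{equation}\label{eq:compact}
\theta_*(t,\delta)=\frac{(1-\delta)g(q)}{q+1-t},\qquad K(\gamma)\,\theta_*(t,\delta)=1-\frac{2-2\gamma-t}{t}\,\delta.
\end{equation}
To check these identities, use $\gamma=1-t$ when $q=q_0$, and $(1-\delta)/(q+1-t)=2\delta/t$ when $q=q_1$. The second identity shows that $\theta_*\le1$. Thus $0<\kappa\le1$ under \eqref{L}. The same is true under \eqref{H}, since $\Phi_t\le1$.

\medskip
\noindent\textbf{Proof of Theorems \ref{th:main}, \ref{th:l2} and \ref{th:DS}.}
Theorem \ref{th:main} is the case $e=\epsilon=\eta=0$ of Theorem \ref{th:l2}. Suppose first that $R_0>e$. We show that some $x=h_{\max(\ell)}$ with $k\le\ell\le\max\{s,k\}$ satisfies
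\begin{equation}\label{eq:goal}
\kappa R^2\le|\langle Ax,Ah\rangle|+Re,\qquad\text{where }R=\|x\|_2\ge R_0.
\end{equation}

\noindent\textbf{Case 1. Condition \eqref{H}.}
Put $\tau=t-1$ and $\Phi=\Phi_t(\theta)$. If $s>k$, we move the large entries of the tail into the head, as in \cite{CZ14}. Let $\lambda=\sqrt k(R_0+e)/(s-k)$, and let $j$ be the number of indices $i>k$ with $|h_i|>\lambda$. By \eqref{eq:tail}, $j<s-k$. For $x=h_{\max(k+j)}$ and $v=h-x$ we have $\|v\|_\infty\le\lambda$ and $\|v\|_1\le(s-k-j)\lambda$. Let $u$ be the random $(s-k-j)$-sparse vector given by Lemma \ref{lm:poly}. If $s=k$, take $x=h_{\max(k)}$, $v=h-x$ and $u=0$. In either case $x$ and $u$ have disjoint supports of total size at most $s$, and
\[
\tau\,\E u=\tau v,\qquad\tau\|u\|_2^2\le(R+e)^2.
\]
Consider the test vector $w=(1-\bar\theta)x+\tau\bar\theta u$. It satisfies
\[
\|w\|_2\le\sqrt{(1-\bar\theta)^2R^2+\tau\bar\theta^2(R+e)^2}\le\Phi R+\sqrt\tau\,\bar\theta e.
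\]
Every principal submatrix of $I-A^TA$ of size at most $s$ has norm at most $\delta$. Therefore
\begin{equation}\label{eq:up}
\langle x,w\rangle-\langle Ax,Aw\rangle\le\delta R\,(\Phi R+\sqrt\tau\,\bar\theta e).
\end{equation}
Let $W=-\langle Ax,Av\rangle$, so that $\|Ax\|_2^2=W+\langle Ax,Ah\rangle$. The expectation of the left side of \eqref{eq:up} is
\[
(1-\bar\theta)R^2-(1-t\bar\theta)W-(1-\bar\theta)\langle Ax,Ah\rangle.
\]
By Lemma \ref{lm:head} and $e<R$, we have $W\le\theta(R^2+\frac54Re)$. The factor $1-t\bar\theta$ is nonnegative and vanishes when $\bar\theta\ne\theta$. So $(1-t\bar\theta)W\le\bar\theta(1-t\bar\theta)(R^2+\frac54Re)$. Since $1-\bar\theta-\bar\theta(1-t\bar\theta)=\Phi^2$, we obtain
\[
\Phi(\Phi-\delta)R^2\le|\langle Ax,Ah\rangle|+\Big(\frac54\bar\theta(1-t\bar\theta)+\delta\sqrt\tau\,\bar\theta\Big)Re.
\]
Here $\bar\theta(1-t\bar\theta)\le1/4$, $\sqrt\tau\,\bar\theta\le\sqrt{t-1}/t\le1/2$ and $\delta<1$. This proves \eqref{eq:goal}.

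\medskip\noindent\textbf{Case 2. Condition \eqref{L}.}
Take $x=h_{\max(k)}$, and let $\gamma$ be as in \eqref{eq:q}. By Lemma \ref{lm:split}(a), $\delta_2\le\delta_s\le\delta$ and \eqref{eq:compact},
\begin{align*}
\mu+\gamma B&=\frac{1-\gamma}{t}\big(\mu+(1-t)B\big)-\frac{1-\gamma-t}{t}(\mu+B)\\
&\ge1-\frac{2-2\gamma-t}{t}\,\delta=K(\gamma)\theta_*(t,\delta).
\end{align*}
Subtracting the bound in Lemma \ref{lm:split}(c) gives $\mu-m\ge K(\gamma)\kappa\ge\kappa$. As $|m|\le\theta\le1$, \eqref{eq:goal} follows from \eqref{eq:mum}.

\medskip
It remains to estimate $\langle Ax,Ah\rangle$. If $s\ge k$, then $\|Ax\|_2^2\le(1+\delta)R^2$. If $s<k$, then $x=\E x_S/t$ for a uniformly random $s$-subset $S$ of $\{1,\dots,k\}$, so $\|Ax\|_2^2\le\E\|Ax_S\|_2^2/t^2\le(1+\delta)R^2/t$. Also $\|x\|_1\le\sqrt{\max\{s,k\}}\,R$. Hence \eqref{eq:noise} gives $|\langle Ax,Ah\rangle|\le\omega R(\epsilon+\eta)$, where
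\[
\omega=\sqrt{(1+\delta)\max\{1,1/t\}}\ \text{ in Theorem \ref{th:l2}},\qquad\omega=\sqrt{\max\{s,k\}}\ \text{ in Theorem \ref{th:DS}}.
\]
Now \eqref{eq:goal} yields $R_0\le(\omega(\epsilon+\eta)+e)/\kappa$. This bound also holds when $R_0\le e$, because $\kappa\le1$. Finally, \eqref{eq:tail} gives $\|h\|_2^2\le R_0^2+R_0(R_0+e)$, and so
\[
\|h\|_2\le\sqrt2R_0+\frac e2\le\frac{\sqrt2\,\omega}{\kappa}(\epsilon+\eta)+\frac{2e}{\kappa}.\qquad\square
\]

\medskip
All our counterexamples come from one construction. As in \cite{DG,CZ14}, the null vector takes two values. In those papers the Gram matrix is a multiple of a projection, whereas here its blocks are tuned separately.

Let $N$ be a positive integer, and let $B,m,C$ now be real parameters with $m>0$ and
\[
d_1:=m+B>0,\qquad d_2:=(m+C)N/k>0.
\]
Put $p=k+N$. Let $\Pi_1$ and $\Pi_2$ be the projections of $\RR^p$ onto the first $k$ and the last $N$ coordinates, and let $D=d_1\Pi_1+d_2\Pi_2$. On $\RR^{p\times p}$ define the symmetric bilinear form
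\[
\Gamma(X,Y)=\frac12\langle DX+XD,Y\rangle-\frac1k\,\xi(X)^T\Sigma\,\xi(Y),\qquad
\Sigma=\begin{pmatrix}B&m\\m&C\end{pmatrix},\quad
\xi(X)=\begin{pmatrix}\tr(\Pi_1X)\\ \tr(\Pi_2X)\end{pmatrix}.
\]
For $0\le\sigma\le\min\{1,t\}$, put
\[
M_\sigma=\begin{pmatrix}d_1-\sigma B&-m\sqrt{\sigma(t-\sigma)}\\-m\sqrt{\sigma(t-\sigma)}&d_2-(t-\sigma)C\end{pmatrix}.
\]

\begin{Lemma}\label{lm:con}
There is a linear map $\cM$ with $\Gamma(X,Y)=\langle\cM(X),\cM(Y)\rangle$. Define $A$ by $A\beta=\cM(\diag(\beta))$. Exact recovery fails for $\cM$ and for $A$, and both have the following properties.
\begin{enumerate}
\item[(a)] If $d_1$, $d_2$ and the eigenvalues of all $M_\sigma$ lie in $[1-\delta,1+\delta]$, then $\delta_s\le\delta$.
\item[(b)] If $|B|,|C|\le m$, then $\theta_{a,b}\le m\sqrt{ab}/k$ for all $a,b$.
\item[(c)] If $m=qB$ and $C=(2q^2-1)B$ with $1/2<q\le1$, then $\theta_{k,k}\le Bg(q)$.
\end{enumerate}
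\end{Lemma}

\noindent\textbf{Proof of Lemma \ref{lm:con}.}
If $Z$ is orthogonal to $\Pi_1$ and $\Pi_2$, then $\xi(Z)=0$, so $\Gamma(\Pi_i,Z)=0$ and $\Gamma(Z,Z)\ge0$. For $X=c_1\Pi_1+c_2\Pi_2$, direct calculation gives $\Gamma(X,X)=\frac mk(kc_1-Nc_2)^2$. Thus $\Gamma$ is positive semidefinite and $\cM$ exists. The diagonal matrices $\Pi_1$ and $-\frac kN\Pi_2$ have the same image and the same nuclear norm, and $\Pi_1$ has rank $k$. So exact recovery fails for $\cM$ and for $A$. The constants of $A$ are at most those of $\cM$, and it suffices to bound the latter.

Given $X$, let $U$ and $V$ be the orthogonal projections onto its column space and its row space. For $i=1,2$ define $r_i,\sigma_i\ge0$ by
\[
r_i^2=\tfrac12\big(\|\Pi_iX\|_F^2+\|X\Pi_i\|_F^2\big),\qquad\sigma_i=\sigma_i(X)=\tfrac1{2k}\tr\big((U+V)\Pi_i\big).
\]
Then $r_1^2+r_2^2=\|X\|_F^2$, $\sigma_1\le1$ and $\sigma_1+\sigma_2=\rank(X)/k$. Since $\xi_i(X)=\tr(\Pi_iX\cdot V\Pi_i)=\tr(\Pi_iU\cdot X\Pi_i)$,
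\begin{equation}\label{eq:xi}
\xi_i(X)^2\le\|\Pi_iX\|_F\|X\Pi_i\|_F\cdot\|V\Pi_i\|_F\|\Pi_iU\|_F\le r_i^2\cdot k\sigma_i.
\end{equation}

(a) Let $\rank(X)\le s$ and $\sigma=\sigma_1$. By \eqref{eq:xi} we can write $\xi_1(X)=\sqrt{k\sigma}\,\zeta_1$ and $\xi_2(X)=\sqrt{k(t-\sigma)}\,\zeta_2$ with $|\zeta_i|\le r_i$. Then
\[
\Gamma(X,X)=d_1(r_1^2-\zeta_1^2)+d_2(r_2^2-\zeta_2^2)+\zeta^TM_\sigma\zeta,
\]
which lies between $(1-\delta)\|X\|_F^2$ and $(1+\delta)\|X\|_F^2$.

(b) Suppose $X^TY=0$ and $XY^T=0$. Then $\langle DX,Y\rangle=\langle XD,Y\rangle=0$, so $\Gamma(X,Y)=-\xi(X)^T\Sigma\xi(Y)/k$. By \eqref{eq:xi}, $\|\xi(X)\|_1\le\sqrt{\rank(X)}\,\|X\|_F$, and likewise for $Y$. This proves (b).

(c) Suppose in addition that $X$ and $Y$ have rank at most $k$, and put $\sigma=\sigma_1(X)$ and $\sigma'=\sigma_1(Y)$. Their column spaces are orthogonal, and so are their row spaces. Hence $\sigma+\sigma'\le1$. By \eqref{eq:xi}, $|\Gamma(X,Y)|\le B\|T\|\,\|X\|_F\|Y\|_F$, where
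\[
T=\begin{pmatrix}\sqrt{\sigma\sigma'}&q\sqrt{\sigma(1-\sigma')}\\ q\sqrt{(1-\sigma)\sigma'}&(2q^2-1)\sqrt{(1-\sigma)(1-\sigma')}\end{pmatrix}.
\]
Let $\alpha=\sigma\sigma'$, $\alpha'=(1-\sigma)(1-\sigma')$ and $\rho=1-q^2$. Then $\alpha'\ge\alpha$, and
\[
\|T\|_F^2=q^2+\rho\big(\alpha-(4q^2-1)\alpha'\big),\qquad(\det T)^2=\rho^2\alpha\alpha'.
\]
If $q\ge1/\sqrt2$, this gives $\|T\|\le\|T\|_F\le q=g(q)$. Otherwise let $\lambda=g(q)^2=1/(4\rho)$. Using $\alpha'\ge\alpha$ and $4q^2>1$,
\[
\det(\lambda I-T^TT)=\frac{(2q^2-1)^2}{16\rho^2}-\frac\alpha4+\frac{(4q^2-1)\alpha'}4+\rho^2\alpha\alpha'\ge\Big(\frac{2q^2-1}{4\rho}+\rho\alpha\Big)^2\ge0.
\]
The smaller eigenvalue of $T^TT$ is at most $|\det T|\le\rho/4<\lambda$. So the larger one is at most $\lambda$. \quad$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{th:sharp}.}
We first treat $d_2>0$ as a free parameter. We choose $B,m,C,d_2$ with $0<m+C\le2$ so that the hypothesis of Lemma \ref{lm:con}(a) holds, and so that part (b) or (c) gives $\theta_{k,k}\le\theta_*(t,\delta)$. We then take $N=\lceil kd_2/(m+C)\rceil$. This rounding raises $d_2$, and hence each eigenvalue of $M_\sigma$, by at most $2/k$. It does not affect the bound on the ROC. No loss occurs if $kd_2/(m+C)$ is an integer.

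\medskip\noindent\textbf{Case 1. $t\ge1$.}
Let $\tau=t-1$ and $m=\theta_*(t,\delta)\in(0,1]$, so that $(1-m)^2+\tau m^2=\delta^2$. The numbers $P=m-1+\delta\ge0$ and $Q=1+\delta-m$ satisfy $PQ=\tau m^2$. With $\Delta=\sqrt{1-t(1-\delta^2)}$ we have $m=(1-\delta^2)/(1+\Delta)$.

We claim that $\Delta\ge1-2\delta$. This is trivial for $\delta\ge1/2$. If $\delta<1/2$, then $t<4/3$, and
\[
\Delta^2-(1-2\delta)^2=(1-\delta)\big((4-t)\delta-t\big)\ge0.
\]
It follows that $2m\le1+\delta$, that is, $m\le Q$.

Put $c_0=m^2/Q\le m$. Call $c\in[0,c_0]$ \emph{admissible} if $2(1-m)c\ge(1-\tau)m^2$. The value $c_0$ is admissible, because
\[
2(1-m)c_0=(Q-P)m^2/Q=m^2(1-\tau m^2/Q^2)\ge(1-\tau)m^2.
\]
For an admissible $c$, take
\[
B=C=c,\qquad d_2=2-m+\tau c.
\]
Then $1-\delta\le m\le d_1\le2m\le1+\delta$ and $1\le d_2\le2-m+P=1+\delta$. The matrix $M_\sigma-I$ has trace zero. With $\nu=1-\sigma\in[0,1]$, the square of its eigenvalues is
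\[
(1-m-\nu c)^2+m^2(1-\nu)(\tau+\nu)=\delta^2-\nu\big[2(1-m)c-(1-\tau)m^2\big]-\nu^2(m^2-c^2)\le\delta^2.
\]
So the hypothesis of Lemma \ref{lm:con}(a) holds, and Lemma \ref{lm:con}(b) gives
\begin{equation}\label{eq:allab}
\theta_{a,b}\le\theta_*(t,\delta)\sqrt{ab}/k\qquad\text{for all }a,b.
\end{equation}

If $s\ge2k\ge4$, then $\tau\ge1$ and every $c\in[0,c_0]$ is admissible. As $c$ runs over this interval, $kd_2/(m+c)$ moves continuously from $k(2-m)/m$ to $kQ/m$. These values differ by $k(1-\delta)/m\ge k/(1+\delta)>1$. Hence some admissible $c$ makes $kd_2/(m+c)$ an integer.

\medskip\noindent\textbf{Case 2. $t<1$.}
With $q$ from \eqref{eq:q}, take
\[
B=\frac{1-\delta}{q+1-t},\qquad m=qB,\qquad C=(2q^2-1)B,\qquad d_2=1-\delta+tq^2B.
\]
Then $m+C=(2q-1)(q+1)B>0$ and $C\le m\le1$. By Lemma \ref{lm:con}(c) and \eqref{eq:compact}, $\theta_{k,k}\le Bg(q)=\theta_*(t,\delta)$. The inequality $q\ge q_1$ is equivalent to $tB\le2\delta$. Since $d_1=1-\delta+tB$, we get $1-\delta\le d_2\le d_1\le1+\delta$. Writing $\nu=t-\sigma$, we have
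\begin{align*}
M_\sigma-(1-\delta)I&=B\begin{pmatrix}\nu&-q\sqrt{\sigma\nu}\\-q\sqrt{\sigma\nu}&q^2\sigma+(1-q^2)\nu\end{pmatrix},\\
d_1I-M_\sigma&=B\begin{pmatrix}\sigma&q\sqrt{\sigma\nu}\\q\sqrt{\sigma\nu}&q^2\nu+(1-q^2)\sigma\end{pmatrix}.
\end{align*}
Both matrices have nonnegative diagonal entries and determinants, so they are positive semidefinite. Thus the hypothesis of Lemma \ref{lm:con}(a) holds. \quad$\square$

\medskip
\noindent\textbf{Proof of Theorems \ref{th:ab} and \ref{th:gen}.}
The square root lifting inequality of Cai, Wang and Xu \cite{CWX2} states that $\theta^A_{a,b'}\le\sqrt{b'/b}\;\theta^A_{a,b}$ for integers $b'\ge b$. Applying it in each index gives $\theta^A_{k,k}\le k\theta^A_{a,b}/\sqrt{ab}$. With the reduction at the start of this section, this proves the sufficiency statements in Theorem \ref{th:ab}. The sharpness statement follows from \eqref{eq:allab}.

For Theorem \ref{th:gen}, suppose that $h\ne0$, $Ah=0$ and $e=0$. Then $\mu=m$ by \eqref{eq:mum}. Lemma \ref{lm:split}(a), the Cauchy--Schwarz inequality and Lemma \ref{lm:split}(b) give
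\[
1-\delta_s\le m+\frac{k-s}kB\le\sqrt{\frac{(k-s)^2}{aj}+\frac{k^2}{al}}\;\theta_{a,j+l},
\]
contrary to the hypothesis. \quad$\square$

\medskip
\noindent\textbf{Proof of Proposition \ref{pr:sep}.}
Let $J$ be the $3k\times3k$ matrix of ones, and choose $A$ with
\[
A^TA=\diag\Big(\frac14,\frac74\Big)\oplus\Big(\frac34I_{3k}-\frac1{4k}J\Big).
\]
This matrix is positive semidefinite and singular, and $\theta_{a,b}=\sqrt{ab}/(4k)$ when $a+b\le3k$. On $s$-sparse unit vectors, $\|A\beta\|_2^2$ has maximum $7/4$. Its minimum $L$ equals $1/4$ for $t\le2$, $(3-t)/4$ for $2\le t\le3$, and $0$ for $t\ge3$. In particular $\delta_{2k}=3/4<\sqrt{10}/4=\Phi_2(\theta_{k,k})$.

Now consider $\sqrt c\,A$ with $c\ge0$. For $a\le k$ it has $\delta_a\ge1-c/4$. Using $\theta_{a,b}\ge\theta_{a,\min\{b,2k-a\}}$, it also has $C_{a,b,k}\theta_{a,b}\ge c(2k-a)/(4k)\ge c/4$. So \eqref{eq:CZgen} fails.

For every $c$ we also have $\delta_s\ge(7/4-L)/(7/4+L)$. This lower bound is $3/4>\delta_*(t)$ for $t\le2$, and it is $1$ for $t\ge3$. On $[2,3]$ it is the convex function $(4+t)/(10-t)$. Its value $3/4$ and slope $7/32$ at $t=2$ exceed the value $1/\sqrt2$ and slope $\sqrt2/8$ of the concave function $\sqrt{(t-1)/t}$. So \eqref{eq:RIC} fails as well. \quad$\square$

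\medskip
\noindent\textbf{Proof of Proposition \ref{pr:exact}.}
In Case 1 of the proof of Theorem \ref{th:sharp}, take $\delta=\sqrt{(t-1)/t}$, so that $m=1/t$. The value $c=0$ is admissible, and $kd_2/m=2s-k$ is an integer. Hence exact recovery fails with $\delta_s\le\delta$. Strict inequality is excluded by Theorem \ref{th:main}. \quad$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{th:unit}.}
For $k=1$ the first assertion follows from Theorem \ref{th:main} with $s=1$. Let $k\ge2$. Since $K$ is convex, $K(0)=1$ and $K(1)\ge2$,
\[
K(1-1/k)\le\Big(1-\frac1k\Big)K(1)+\frac1k\le\Big(1-\frac1{2k}\Big)K(1)\le\sqrt{1-k^{-2}}\,K(1).
\]
If $h\ne0$, $Ah=0$ and $e=0$, then $\mu=m$, and Lemma \ref{lm:split}(a) and (c) give
\[
1-\delta_1\le m+(1-1/k)B\le K(1)\theta_{k,k}=\frac{3\sqrt3}2\theta_{k,k}.
\]
This contradicts the hypothesis.

For the converse, let $q\in(1/2,1/\sqrt2)$ and set
\[
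B=\frac1{q+1-1/k},\qquad m=qB,\qquad C=(2q^2-1)B,\qquad N=\frac{k+C}{m+C}.
\]
The number $N$ depends continuously on $q$ and tends to $+\infty$ as $q\downarrow1/2$. So it is a positive integer for some values of $q$ arbitrarily close to $1/2$. For these values, the columns of the matrix $A$ in Lemma \ref{lm:con} have squared norms $d_1-B/k=1$ and $d_2-C/k=1$. Exact recovery fails for $A$, and $\theta^A_{k,k}\le Bg(q)$. As $q\downarrow1/2$, this bound tends to $\frac2{3\sqrt3}\cdot\frac{3k}{3k-2}$. \quad$\square$

\end{document}
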